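\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbf R}
\newcommand{\e}{\mathrm e}
\newcommand{\ud}{\mathrm d}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ind}[1]{\mathbf 1\left[#1\right]}
\DeclareMathOperator{\E}{\mathbf E}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator*{\argmax}{arg\,max}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\Large\bfseries Gaussian Width and the Peak of the Intrinsic Volumes\\ via Smoothing and a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

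\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Pathak and Zhivotovskiy that determines the Gaussian width of a compact convex set, up to universal constants, from the index of its largest intrinsic volume. The proof covers every scale in the original statement and both forms of its integral term.

The original argument depends on the Alexandrov--Fenchel inequality and on an estimate of Mourtada [\emph{J.\ Eur.\ Math.\ Soc.}, 2025] for the Wills functional. We use neither. The peak is located by evaluating the generating polynomial of the intrinsic volumes at three points. The upper bound needed for this polynomial comes from one explicit change of variables. The two integral decompositions of the width that enter the theorem are proved together, by Tonelli's theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

The Gaussian width is a basic measure of the size of a set in probability, convex geometry and statistics. For $T\subset\R^d$ and a standard Gaussian vector $g$ in $\R^d$, it is
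\[
w(T)=\E\sup_{t\in T}\,\langle t,g\rangle .
\]
The majorizing measures theorem~\cite{Tal21} describes $w(T)$ through sequences of partitions of $T$. For convex sets, Pathak and Zhivotovskiy~\cite[Theorem~2.3]{PZ26} found a description through the intrinsic volumes $V_i$. In its simplest form, it says that
\begin{equation}\label{eq:intro}
w(T)\asymp i^\star\diam(T),
\qquad\text{where}\qquad
i^\star\in\argmax_{1\le i\le d}\,V_i\Big(\frac{T}{\diam(T)}\Big).
\end{equation}
Here $\asymp$ denotes equality up to universal constant factors. The full result, restated as Theorem~\ref{thm:peak} below, allows any scale $\sigma<w(T)$ in place of the diameter, at the price of an additive integral term.

The proof in~\cite{PZ26} first splits $w(T)$ into a penalized supremum and an integral. It then bounds the supremum, using Jensen's inequality, in terms of the Wills functional $W=\sum_iV_i$. The remaining steps rest on the log-concavity of the sequence $(i!\,V_i)$, which Chevet~\cite{Che76} and McMullen~\cite{McM91} deduced from the Alexandrov--Fenchel inequality. This property is used three times: in Mourtada's comparison of $\log W$ with $\log\max_iV_i$~\cite[Proposition~2.1]{Mou25}, in the bound $V_i\le V_1^i/i!$, and in the bound $V_i/V_{i-1}\le V_1/i$.

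This paper keeps the splitting and the use of Jensen's inequality from~\cite{PZ26}, and shows that the rest needs only calculus. There are three steps.

\begin{itemize}
\item \textbf{Locating the peak without log-concavity.}
Let $P(s)=\sum_iv_is^i$ have nonnegative coefficients, with $v_0=1$, and let $v_m$ be the largest of them. Then
\[
\max\big\{1,\tfrac12P(\tfrac12)\big\}\le v_m\le s^{-m}P(s)\qquad\text{for every } s>0 .
\]
For the intrinsic volumes, the choices $s=\e$ and $s=1/8$ give the two halves of the theorem. Even unimodality of the coefficients is not needed.

\item \textbf{Bounding the Wills functional by a change of variables.}
The first step requires $\log W(K/\sqrt{2\pi})\le Cw(K)$, and any universal constant $C$ will do. The sharp value $C=1$ is due to Tsirelson~\cite{Tsi86} and McMullen~\cite{McM91}. Proofs that avoid the Alexandrov--Fenchel inequality appear in~\cite{AHY21} and~\cite[Appendix~A.4]{Mou25}; the latter uses the concavity of $\log W$, a consequence of the Pr\'ekopa--Leindler inequality. We obtain $C=2$ directly, from the substitution $y=x+\nabla f(x)$, where $f$ is the Gaussian smoothing of the support function of $K$.

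\item \textbf{One identity for both decompositions.}
In~\cite{PZ26}, each of the two decompositions of the width is derived from an envelope theorem and two limit relations. Zadik~\cite[Proposition~2.3]{Zad26} independently proved a related identity for finite sets, also by differentiating a maximum. We obtain both decompositions by integrating $a=(a-b)_++\min\{a,b\}$.
\end{itemize}

The only facts about intrinsic volumes that we import are Steiner's formula and the basic properties of its coefficients listed in~\eqref{eq:basic}. No inequality of Brunn--Minkowski type is used, nor any Gaussian concentration or comparison inequality.

Finer information on the intrinsic volumes is known, though we do not need it. Their concentration is studied in~\cite{LMNPT20}. More recently, Mourtada~\cite{Mou26} characterized their size through covering numbers and local widths, and Dospolova, Germanskov and Zaporozhets~\cite{DGZ26} related the growth of $W$ under dilations to metric entropy.

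\section{Width decompositions and the peak index}

We state the three results in the generality of~\cite{PZ26}, and with the same numbering. For a random vector $\xi$ in $\R^d$ and a convex set $T$ containing the origin, let
\[
w_\xi(T)=\E\sup_{t\in T}\,\langle t,\xi\rangle\in[0,\infty],
\qquad
r(\sigma)=\argmax_{r\ge0}\Big\{w_\xi(T\cap rB_2^d)-\frac{r^2}{2\sigma}\Big\},
\]
where $B_2^d$ is the Euclidean unit ball and $\sigma>0$. The radius $r(\sigma)$ comes from Chatterjee's study of constrained least squares~\cite{Cha14}. When $T$ is closed, $\Pi_T(x)$ denotes the point of $T$ nearest to $x$.

\begin{theorem}[Fixed-point decomposition~\cite{PZ26}]\label{thm:fixed}
Let $\xi$ be any random vector, and let $T\subset\R^d$ be convex with $0\in T$. Suppose that the maximizer $r(\nu)$ exists and is unique for each $\nu>0$. Then, for all $\sigma\ge0$,
\begin{equation}\label{eq:fixed}
w_\xi(T)=\max_{r\ge0}\Big\{w_\xi(T\cap rB_2^d)-\frac{r^2}{2\sigma}\Big\}
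+\frac12\int_\sigma^\infty\frac{r(\nu)^2}{\nu^2}\,\ud\nu ,
\end{equation}
where the first term is read as $0$ when $\sigma=0$.
\end{theorem}

\begin{theorem}[Projection decomposition~\cite{PZ26}]\label{thm:proj}
Let $\xi$ be any random vector, and let $T\subset\R^d$ be closed and convex with $0\in T$. Then, for all $\sigma\ge0$,
\begin{equation}\label{eq:proj}
w_\xi(T)=\E\sup_{t\in T}\Big\{\langle t,\xi\rangle-\frac{\|t\|_2^2}{2\sigma}\Big\}
+\frac12\int_\sigma^\infty\E\|\Pi_{T/\nu}(\xi)\|_2^2\,\ud\nu ,
\end{equation}
where the first term is read as $0$ when $\sigma=0$.
\end{theorem}

\noindent Both theorems are proved in Section~\ref{sec:proof-decomp}.

\medskip

When $T$ is compact and $\xi=g$, the radii $r(\nu)$ are well defined, as the same proof shows. In this case we abbreviate the two integrals by
\[
\cI(\sigma)=\int_\sigma^\infty\E\|\Pi_{T/\nu}(g)\|_2^2\,\ud\nu
\qquad\text{and}\qquad
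\cJ(\sigma)=\int_\sigma^\infty\frac{r(\nu)^2}{\nu^2}\,\ud\nu .
\]
The first term in~\eqref{eq:fixed} is nonnegative. It is at most the first term in~\eqref{eq:proj}, as one sees by restricting the supremum there to $T\cap rB_2^d$. Hence
\begin{equation}\label{eq:IJ}
\cI(\sigma)\le\cJ(\sigma)\le2w(T).
\end{equation}

\subsection{The width in terms of the peak intrinsic index}

The intrinsic volumes of a nonempty compact convex set $K\subset\R^d$ are defined by Steiner's formula,
\begin{equation}\label{eq:steiner}
\Vol_d(K+rB_2^d)=\sum_{i=0}^d\kappa_{d-i}\,V_i(K)\,r^{d-i},\qquad r\ge0,
\end{equation}
where $\kappa_j=\Vol_j(B_2^j)$ and $\kappa_0=1$. They satisfy
\begin{equation}\label{eq:basic}
V_i(K)\ge0,\qquad V_i(sK)=s^iV_i(K)\ \text{ for } s>0,\qquad V_0(K)=1,\qquad V_1(K)=\sqrt{2\pi}\,w(K).
\end{equation}
See~\cite{Sch14}, and~\cite{Sud76} for the last identity. Following~\cite{PZ26}, we call
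\[
i^\star_\sigma\in\argmax_{0\le i\le d}\,V_i\Big(\frac{T}{\sigma\sqrt{2\pi}}\Big)
\]
the \emph{peak intrinsic index} at scale $\sigma$. Ties may be broken arbitrarily. The main theorem is the following.

\begin{theorem}[{\cite[Theorem~2.3]{PZ26}}, with explicit constants]\label{thm:peak}
Let $T\subset\R^d$ be compact and convex with $0\in T$. For every $\sigma\in(0,w(T))$,
\begin{equation}\label{eq:main}
\tfrac18\big(\sigma i^\star_\sigma+\cJ(\sigma)\big)\le w(T)\le12\,\sigma i^\star_\sigma+\cI(\sigma).
\end{equation}
Consequently, by~\eqref{eq:IJ},
\[
w(T)\asymp\sigma i^\star_\sigma+\cI(\sigma)
\qquad\text{and}\qquad
w(T)\asymp\sigma i^\star_\sigma+\cJ(\sigma).
\]
Moreover, if $\diam(T)\neq0$ and $i^\star$ is any maximizer in~\eqref{eq:intro}, then
\begin{equation}\label{eq:diam}
\tfrac1{14}\,i^\star\diam(T)\le w(T)\le8\,i^\star\diam(T).
\end{equation}
\end{theorem}

\noindent The proof is given in Section~\ref{sec:wills}.

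\begin{remark}[Constants]
The theorem is stated in~\cite{PZ26} with unspecified universal constants, and the proof there gives $\sigma i^\star_\sigma\le w(T)\le45\,\sigma i^\star_\sigma+\cJ(\sigma)$. Our argument loses a factor $2\e$ in the first inequality and replaces $45$ by $12$ in the second. We have not optimized these values.
\end{remark}

\subsection{Proof of Theorems~\ref{thm:fixed} and~\ref{thm:proj}}\label{sec:proof-decomp}

Both theorems follow from one identity for functions of a real variable, which is proved in Section~\ref{sec:proof-scalar}.

\begin{lemma}\label{lem:scalar}
Let $\omega\colon[0,\infty)\to[0,\infty)$ be concave and nondecreasing, with $\omega(0)=\omega(0^+)=0$. For each $\nu>0$, the function $r\mapsto\omega(r)-r^2/(2\nu)$ has a unique maximizer $\rho(\nu)$. For all $\sigma\ge0$,
\[
\sup_{r\ge0}\omega(r)=\max_{r\ge0}\Big\{\omega(r)-\frac{r^2}{2\sigma}\Big\}
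+\frac12\int_\sigma^\infty\frac{\rho(\nu)^2}{\nu^2}\,\ud\nu ,
\]
where the first term on the right is read as $0$ when $\sigma=0$.
\end{lemma}

For $x\in\R^d$, put
\[
\omega_x(r)=\sup\big\{\langle t,x\rangle: t\in T,\ \|t\|_2\le r\big\}.
\]
This function is nondecreasing, and it is concave because $T$ is convex. It satisfies $0\le\omega_x(r)\le r\|x\|_2$ and $\sup_r\omega_x(r)=\sup_{t\in T}\langle t,x\rangle$. The two theorems differ only in whether the lemma is applied after or before taking expectations.

\paragraph{Theorem~\ref{thm:fixed}:}
Let $\omega(r)=\E\omega_\xi(r)=w_\xi(T\cap rB_2^d)$. This is finite, since $\omega(r_0)=\infty$ would make every $r\ge r_0$ a maximizer. It is concave and nondecreasing. Dominated convergence gives $\omega(0^+)=0$, and monotone convergence gives $\sup_r\omega(r)=w_\xi(T)$. Lemma~\ref{lem:scalar} applied to $\omega$ is~\eqref{eq:fixed}. For $\xi=g$, finiteness of $\omega$ is automatic, so the lemma also supplies the existence and uniqueness of $r(\nu)$.

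\paragraph{Theorem~\ref{thm:proj}:}
Maximizing $\langle t,x\rangle-r^2/(2\nu)$ over the pairs $(t,r)$ with $t\in T$ and $r\ge\|t\|_2$, in either order, gives
\[
\max_{r\ge0}\Big\{\omega_x(r)-\frac{r^2}{2\nu}\Big\}
=\sup_{t\in T}\Big\{\langle t,x\rangle-\frac{\|t\|_2^2}{2\nu}\Big\}.
\]
Completing the square shows that the right side is attained at $t=\Pi_T(\nu x)$. The left side is therefore attained at $r=\|\Pi_T(\nu x)\|_2=\nu\|\Pi_{T/\nu}(x)\|_2$. Apply Lemma~\ref{lem:scalar} to $\omega_x$, set $x=\xi$, and take expectations. All terms are nonnegative, so Tonelli's theorem gives~\eqref{eq:proj}. \qed

\subsection{Proof of Lemma~\ref{lem:scalar}}\label{sec:proof-scalar}

The right derivative $\omega'$ is nonnegative and nonincreasing on $(0,\infty)$, and
\[
\omega(r)-\frac{r^2}{2\nu}=\int_0^r\Big(\omega'(s)-\frac s\nu\Big)\,\ud s .
\]
The integrand decreases strictly to $-\infty$. So there is $\rho(\nu)\ge0$ such that it is positive for $s<\rho(\nu)$ and negative for $s>\rho(\nu)$. This point is the unique maximizer, and the maximum equals $\int_0^\infty(\omega'(s)-s/\nu)_+\,\ud s$. Also, $\rho(\nu)^2/2=\int_0^\infty s\,\ind{s/\nu<\omega'(s)}\ud s$. Tonelli's theorem and the substitution $u=s/\nu$ in the inner integral give\footnote{The same exchange of integrals is used for entropy integrals in the proof of~\cite[Proposition~5.2]{PZ26}.}
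\[
\frac12\int_\sigma^\infty\frac{\rho(\nu)^2}{\nu^2}\,\ud\nu
=\int_0^\infty\!\!\int_\sigma^\infty\frac{s}{\nu^2}\,\ind{\frac s\nu<\omega'(s)}\ud\nu\,\ud s
=\int_0^\infty\min\Big\{\omega'(s),\frac s\sigma\Big\}\,\ud s ,
\]
with $s/0=\infty$. Since $(a-b)_++\min\{a,b\}=a$, the two terms in the lemma add up to $\int_0^\infty\omega'(s)\,\ud s=\sup_r\omega(r)$. \qed

\section{Wills functional and the location of the peak}\label{sec:wills}

The Wills functional~\cite{Wil73} is $W(K)=\sum_{i=0}^dV_i(K)$. The next lemma, proved in Section~\ref{sec:proof-wills}, contains all that we need about it.

\begin{lemma}\label{lem:wills}
For every nonempty compact convex set $K\subset\R^d$, the following hold:
\begin{enumerate}[label=(\roman*)]
\item\label{it:formula}
$\displaystyle W\Big(\frac K{\sqrt{2\pi}}\Big)=(2\pi)^{-d/2}\int_{\R^d}\e^{-\dist(y,K)^2/2}\,\ud y$;
\item\label{it:lower}
$\displaystyle \log W\Big(\frac K{\sqrt{2\pi}}\Big)\ge\E\sup_{t\in K}\Big\{\langle t,g\rangle-\frac{\|t\|_2^2}2\Big\}$;
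\item\label{it:upper}
$\displaystyle \log W\Big(\frac K{\sqrt{2\pi}}\Big)\le2\,w(K)$.
\end{enumerate}
\end{lemma}

These statements are known. Claim~\ref{it:formula} is Hadwiger's formula~\cite{Had75}, and claim~\ref{it:lower} follows from its Gaussian form, due to Tsirelson~\cite{Tsi86} and Vitale~\cite{Vit96}. We include their usual proofs. Claim~\ref{it:upper} is the Tsirelson--McMullen bound weakened by a factor of two, which is what allows the direct proof below.

\subsection{Proof of Theorem~\ref{thm:peak}}

Fix $\sigma>0$, and write
\[
w=w(T),\qquad v_i=V_i\Big(\frac T{\sigma\sqrt{2\pi}}\Big),\qquad
P(s)=\sum_{i=0}^dv_is^i=W\Big(\frac{sT}{\sigma\sqrt{2\pi}}\Big).
\]
By~\eqref{eq:basic}, $v_0=1$ and $v_1=w/\sigma$. We first show that if $m\ge1$ and $v_m=\max_{0\le i\le d}v_i$, then
\begin{equation}\label{eq:core}
\frac{\sigma m}{2\e}\le w\le12\,\sigma m+\cI(\sigma).
\end{equation}
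Since the coefficients are nonnegative, Lemma~\ref{lem:wills}\ref{it:upper} with $K=sT/\sigma$ gives
\begin{equation}\label{eq:coef}
v_m\le s^{-m}P(s)\le s^{-m}\,\e^{2sw/\sigma}\qquad\text{for every } s>0 .
\end{equation}
Taking $s=\e$ and using $v_m\ge v_0=1$ proves the first inequality in~\eqref{eq:core}.

For the second, Lemma~\ref{lem:wills}\ref{it:lower} with $K=T/(2\sigma)$ and Theorem~\ref{thm:proj} at scale $2\sigma$ give
\[
\log P(\tfrac12)\ge\frac1{2\sigma}\,\E\sup_{t\in T}\Big\{\langle t,g\rangle-\frac{\|t\|_2^2}{4\sigma}\Big\}
=\frac{2w-\cI(2\sigma)}{4\sigma}\ge\frac{2w-\cI(\sigma)}{4\sigma}.
\]
On the other hand, $P(\tfrac12)\le v_m\sum_i2^{-i}\le2v_m$. So~\eqref{eq:coef} with $s=1/8$ gives
\[
\log P(\tfrac12)\le(3m+1)\log2+\frac w{4\sigma}.
\]
Comparing the last two displays, we find $w\le4(3m+1)\sigma\log2+\cI(\sigma)$. As $3m+1\le4m$ and $16\log2<12$, this proves~\eqref{eq:core}.

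If $\sigma<w$, then $v_1>v_0$, so $i^\star_\sigma\ge1$. Inequality~\eqref{eq:main} follows from~\eqref{eq:core} with $m=i^\star_\sigma$, together with $\cJ(\sigma)\le2w$ and $2\e+2<8$.

Finally, let $D=\diam(T)>0$ and $\sigma=D/\sqrt{2\pi}$, so that $v_i=V_i(T/D)$. Two points $t,t'\in T$ at distance $D$ show that $w\ge\frac12\E|\langle t-t',g\rangle|=\sigma$. Thus $v_1\ge v_0$, and~\eqref{eq:core} applies with $m=i^\star$. Since $0\in T$, we have $\|\Pi_{T/\nu}(g)\|_2\le D/\nu$, and so $\cI(\sigma)\le D^2/\sigma=2\pi\sigma$. Therefore
\[
\frac{i^\star D}{2\e\sqrt{2\pi}}\le w\le\frac{12+2\pi}{\sqrt{2\pi}}\,i^\star D ,
\]
which implies~\eqref{eq:diam}. \qed

\subsection{Proof of Lemma~\ref{lem:wills}}\label{sec:proof-wills}

Let $\varphi$ be the standard Gaussian density on $\R^d$.

\paragraph{Claim~\ref{it:formula}:}
For $a\ge0$ we have $\e^{-a^2/2}=\int_a^\infty r\e^{-r^2/2}\,\ud r$. By Tonelli's theorem and~\eqref{eq:steiner},
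\[
\int_{\R^d}\e^{-\dist(y,K)^2/2}\,\ud y
=\int_0^\infty\Vol_d(K+rB_2^d)\,r\e^{-r^2/2}\,\ud r
=\sum_{i=0}^d(2\pi)^{(d-i)/2}\,V_i(K).
\]
The last step uses $\int_0^\infty\kappa_jr^{j+1}\e^{-r^2/2}\,\ud r=(2\pi)^{j/2}$, which is the first equality for the set $\{0\}\subset\R^j$. Now divide by $(2\pi)^{d/2}$ and use homogeneity.

\paragraph{Claim~\ref{it:lower}:}
Expanding the square gives
\[
-\tfrac12\dist(y,K)^2=-\tfrac12\|y\|_2^2+\sup_{t\in K}\big\{\langle t,y\rangle-\tfrac12\|t\|_2^2\big\}.
\]
So claim~\ref{it:formula} reads $W(K/\sqrt{2\pi})=\E\exp\big(\sup_{t\in K}\{\langle t,g\rangle-\frac12\|t\|_2^2\}\big)$, and Jensen's inequality applies.

\paragraph{Claim~\ref{it:upper}:}
The support function $h(x)=\max_{t\in K}\langle t,x\rangle$ is convex and Lipschitz. Its gradient exists almost everywhere and lies in $K$, because any maximizing $t$ is a subgradient. Define
\[
f(x)=\E h(x+g)\qquad\text{and}\qquad S(x)=x+\nabla f(x).
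\]
The function $f$ is smooth and convex, $f(0)=w(K)$, and $f\ge h$ by Jensen's inequality. The map $S$ is a bijection of $\R^d$. Indeed, $S(x)=y$ holds exactly when $x$ is the unique minimizer of the strongly convex function $f+\frac12\|\cdot-y\|_2^2$.

First we bound the Jacobian of $S$. Differentiating the kernel in $\nabla f(x)=\int\nabla h(z)\,\varphi(z-x)\,\ud z$ and using $\nabla h\in K$, we get
\[
\Delta f(x)=\E\,\langle\nabla h(x+g),g\rangle\le\E h(g)=w(K).
\]
The eigenvalues $\lambda$ of $\nabla^2f(x)$ are nonnegative, and $1+\lambda\le\e^\lambda$. Hence
\begin{equation}\label{eq:jac}
1\le\det\big(I_d+\nabla^2f(x)\big)\le\e^{\Delta f(x)}\le\e^{w(K)} .
\end{equation}

Next we bound the distance from $S(x)$ to $K$. For every $t\in K$, convexity and $f\ge h$ give
\[
\langle x,\nabla f(x)\rangle\ge f(x)-f(0)\ge\langle x,t\rangle-w(K),
\]
and therefore
\begin{equation}\label{eq:dist}
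\tfrac12\|S(x)-t\|_2^2\ge\tfrac12\|x\|_2^2+\langle x,\nabla f(x)-t\rangle\ge\tfrac12\|x\|_2^2-w(K).
\end{equation}

Now substitute $y=S(x)$ in claim~\ref{it:formula}. By~\eqref{eq:jac} and~\eqref{eq:dist},
\[
W\Big(\frac K{\sqrt{2\pi}}\Big)
=(2\pi)^{-d/2}\int_{\R^d}\e^{-\dist(S(x),K)^2/2}\det\big(I_d+\nabla^2f(x)\big)\,\ud x
\le\e^{2w(K)}\int_{\R^d}\varphi(x)\,\ud x=\e^{2w(K)} ,
\]
which is the claim. \qed

\begin{remark}[Sources of the argument for claim~\ref{it:upper}]
Changing variables by a monotone map and bounding the Jacobian through its trace is the standard device in transportation proofs of Gaussian inequalities~\cite{Tal96,CE02}. Here the map is explicit, so no transport problem has to be solved. Gaussian smoothing of a support function, with the trace of the Hessian bounded by an expected Gaussian maximum, appears in the work of Abernethy, Lee, Sinha and Tewari on online learning~\cite{ALST14}. The same smoothing is used by Narayanan~\cite{Nar26} in an algorithm for mixed volumes.
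\end{remark}

\end{document}
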